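\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\jj}{\mathcal{J}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\om}{\omega}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Symplectomorphism groups by a dimension count]{A short computation of the homotopy Lie algebra of symplectomorphism groups of $\CP^2\#\,3\overline{\CP}\,\!^2$}
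\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anjos and Pinsonnault described the rational homotopy Lie algebra of the symplectomorphism group of the 3--fold blow-up of the projective plane. We give a shorter proof, based on a dimension count. The strata of the space of almost complex structures bound the cohomology of the classifying space from above, the toric actions bound it from below, and the two bounds agree. Koszul duality then gives the Lie algebra. One assertion in the original statement turns out to be false: when there are two generators of higher degree, they are not central. We determine their Samelson products and prove the rest of the theorem as stated.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Gromov \cite{Gr}, symplectomorphism groups of rational surfaces have been studied through their action on the space of almost complex structures. This was done for ruled surfaces in \cite{Ab,AM,AGK}, for their one point blow-ups in \cite{LP,Pi,ALP}, and for several monotone surfaces in \cite{Ev}. The 3--fold blow-up of the plane is the first case in which the rational homotopy can be infinite dimensional. Its homotopy Lie algebra was computed by Anjos and Pinsonnault \cite{AP}. Their proof combines four ingredients: a stability theorem proved by inflation, the known results for the 2--fold blow-up, Karshon's classification of circle actions, and a homotopy decomposition based on the deformation theory of complex structures. Stability has since been deduced from Zhang's almost K\"ahler Nakai--Moishezon theorem \cite{ALLP} (see also \cite{AKP}), the fundamental group has been recomputed in \cite{LL}, and the method has been extended to a fourth blow-up in \cite{AE}. We know of no other computation of the whole Lie algebra. In this paper we give one that uses none of these four ingredients.

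Let $M\cong\CP^2\#\,3\overline{\CP}\,\!^2$ be the 2--fold blow-up of $S^2\times S^2$. Let $B,F,E_1,E_2$ be the classes of the two factors and of the exceptional spheres. We fix a blow-up form $\om=\om_\mu$ giving them areas $\mu,1,c_1,c_2$, where
\[
\mu\geq 1>c_1+c_2>c_1>c_2>0 .
\]
If $\mu>1$ we write $\mu=\ell+\lambda$, with $\ell\geq1$ an integer and $0<\lambda\leq1$. Let $G=G_\mu$ be the group of symplectomorphisms that act trivially on homology, and let $\pi_*=\pi_*(G)\otimes\Q$, with the Samelson product as bracket. From now on homology and cohomology have rational coefficients.

Four graded Lie algebras appear in the answer. The first, $\Lambda_0$, has generators $x_0,y_0,x_1,y_1,z$ of degree 1. Its relations say that every bracket of two generators, equal or not, vanishes unless it is one of
\[
[x_0,y_1],\quad [x_0,x_1],\quad [y_0,y_1],\quad [z,y_0],\quad [z,x_1].
\]
The others have one more generator $t$ of degree 1, and are obtained by imposing successively
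\begin{align*}
\Lambda_1:&\quad [t,t]=[y_1,t]=0,\quad [y_0,t]=[x_0,t],\quad [z,t]=[x_1,z]+[x_1,t];\\
\Lambda_2:&\quad\text{in addition, }[x_0,t]=[x_1,t]+[x_1,x_0];\\
\Lambda_3:&\quad\text{in addition, }[x_1,t]=0 .
\end{align*}
They correspond to the sets $S,S_1,S_2,S_3$ of \cite{AP}. We write $\LL(W)$ for the free graded Lie algebra on $W$.

\begin{thm}\label{main}
The group $G$ is connected. If $\mu=1$ then $\pi_*=\Lambda_0$. If $\mu>1$ the following holds.
\begin{enumerate}
\item[(S1)] If $\ell=1$ and $\lambda\leq c_2$, then $\pi_*=\Lambda_1$.
\item[(S2)] If $\ell=1$ and $c_2<\lambda\leq c_1$, then $\pi_*=\Lambda_2$.
\item[(S3)] Suppose that (a) $\ell>1$ and $\lambda\leq c_2$, or (b) $c_1<\lambda\leq c_1+c_2$. Then $\pi_*$ is obtained from $\Lambda_3$ by adding two generators $w_1,w_2$ and nine relations. In case (a), $\deg w_i=4\ell-2$ and the relations are
\begin{gather*}
[x_1,w_1]=[y_1,w_1]=[z,w_1]=[t,w_1]=[x_0,w_2]=[y_0,w_2]=0,\\
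[x_1,w_2]=[y_0,w_1],\quad [z,w_2]=\ell^2[x_0,w_1],\quad [t,w_2]=[y_0-x_0,w_1].
\end{gather*}
In case (b), $\deg w_i=4\ell$ and the relations are
\begin{gather*}
[x_0,w_1]=[y_1,w_1]=[z,w_1]=[y_0,w_2]=[x_1,w_2]=0,\\
[t,w_1]=[t,w_2]=[x_1,w_1],\\
[x_0,w_2]=-[y_0,w_1],\quad [y_1,w_2]=-\ell(\ell+1)[x_1,w_1].
\end{gather*}
Equivalently, $\pi_*=\Lambda_3\ltimes\LL(W)$, where $W$ is the $\Lambda_3$--module with these generators and relations.
\item[(S4)] Suppose that (a) $\ell>1$ and $c_2<\lambda\leq c_1$, or (b) $c_1+c_2<\lambda$. Then $\pi_*=\Lambda_3\times\Q w$, where $w$ is central, of degree $4\ell-2$ in case (a) and $4\ell$ in case (b).
\end{enumerate}
All generators of degree 1 are represented by Hamiltonian circle actions.
\end{thm}

This is \cite[Theorem 1.1]{AP}, with one difference. In case (S3) it is asserted there that all products involving $w_1$ or $w_2$ vanish. That assertion is false for every choice of generators, as we explain in Section \ref{se:comparison}.

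As in \cite{AP}, the cohomology of the classifying space plays a central role. It has the following description, which is made explicit in Section \ref{ss:algebra}.

\begin{thm}\label{cohomology}
Let $\Zz\subset\pi_1$ be the union of the planes $\pi_1(\TT)\otimes\Q$, where $\TT$ runs over the toric actions of Section \ref{ss:toric}. Then $H^*(BG)$ is the ring of polynomial functions on $\Zz$, with linear functions in degree 2.
\end{thm}

To prove this we add up the contributions of the strata, which gives an upper bound for the Betti numbers of $BG$. We then locate the planes by integrating affine functions over moment polygons, and find that the functions on $\Zz$ already attain the bound. We therefore never need to know how the strata are attached to each other, or how their isotropy groups act in the normal directions.

\begin{remark}
The stratification and the toric actions are those of \cite{AP}, indexed so that they can be treated uniformly. The analysis of a single stratum follows \cite{Ab,LP,Ev}, and adding up strata equivariantly is the method of Atiyah and Bott \cite{AB}. Our invariant of loops is a fiber integral of the kind studied in \cite{KM}; on a torus it is the obstruction to mass linearity of McDuff and Tolman \cite{MT}. The limit $\mu\to\infty$ is due to McDuff \cite{M2}. For Koszul duality in rational homotopy theory see \cite{Be}. The free Lie algebra in (S3) is a topological counterpart of the one attached to a Golod homomorphism \cite{Av}.
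\end{remark}

{\bf Organization of the paper:} Section \ref{se:curves} describes the strata, and Section \ref{se:strata} derives the upper bound. Section \ref{se:Lie} contains the lower bound and the proofs of both theorems. Section \ref{se:comparison} compares the results with those of \cite{AP}. The arguments about neighborhoods of symplectic spheres are collected in Appendix \ref{app}.

\section{Structure of $J$--holomorphic curves}\label{se:curves}

\subsection{Standard facts}
Let $\jj$ be the contractible space of $\om$--tame almost complex structures. We use Gromov compactness, positivity of intersections and the adjunction inequality \cite{MS}, automatic transversality \cite{HLS}, and the following two facts.
\begin{enumerate}
\item[(E)] For every $J\in\jj$, each of the exceptional classes $E_i$, $F-E_i$, $B-E_1$ is represented by a stable $J$--curve of genus zero. So is $F$, by a curve through any given point. Indeed, the corresponding Gromov--Witten invariants equal 1 \cite[Chapter 7]{MS}.
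\item[(U)] Two cohomologous symplectic forms on $M$, with first Chern class dual to $2B+2F-E_1-E_2$, differ by a diffeomorphism that acts trivially on homology. This is the uniqueness of blow-ups \cite{M1,KK}.
\end{enumerate}

\subsection{Configurations}

\begin{lemma}\label{classes}
Let $pB+qF-r_1E_1-r_2E_2$ be the class of a simple $J$--sphere. Then $p\geq0$, and the sphere is embedded if $p\leq1$. If $p=1$ then $r_1,r_2\in\{0,1\}$. If $p=0$ the class is one of the \emph{vertical} classes
\begin{gather*}
\alpha=E_2,\qquad \beta=E_1-E_2,\qquad \gamma=F-E_1-E_2,\\
E_1=\alpha+\beta,\quad F-E_1=\alpha+\gamma,\quad F-E_2=\alpha+\beta+\gamma,\quad F=2\alpha+\beta+\gamma .
\end{gather*}
\end{lemma}

\begin{proof}
Put $a=1-p$, $b=1-q$ and $m=\max(0,-r_1,-r_2)$. Adjunction gives
\[
2ab\geq r_1(r_1-1)+r_2(r_2-1)\geq m(m+1),
\]
and the first inequality is an equality exactly for embedded spheres. This settles the case $p=1$. If $p\leq0$, then $a\geq1$ and hence $b\geq0$. The area is positive and at most $p+q+m$, so $a+b\leq m+1$. Thus $2m(m+1)\leq4ab\leq(m+1)^2$, which leaves only $(a,b,m)=(1,0,0)$ or $(1,1,1)$. In both cases the displayed inequalities are equalities. This gives the listed classes and $E_2-E_1$, which has negative area.
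\end{proof}

For $k\in\Z$ define a chain of three classes by
\[
(C_1(k),C_2(k),C_3(k))=
\begin{cases}
(B-kF-E_1,\ E_1,\ F-E_1)&\text{if }k\geq0,\\
(B+kF,\ F-E_1,\ E_1)&\text{if }k<0 .
\end{cases}
\]
List the integers as $(k_0,k_1,k_2,\dots)=(0,-1,1,-2,2,\dots)$. Then $C_1(k_n)$ has self-intersection $-n-1$. The areas of these classes are
\[
\mu-c_1>\mu-1>\mu-1-c_1>\mu-2>\cdots .
\]
The first area and all the gaps exceed $c_2$. Call $k$ \emph{full} if $\om(C_1(k))>c_2$, and \emph{partial} if $0<\om(C_1(k))\leq c_2$. The full indices are $k_0,\dots,k_{d-1}$ for some $d\geq1$, and only $k_d$ can be partial:
\begin{equation}\label{table}
\begin{array}{l|c|c}
 & d & \text{partial index}\\ \hline
\mu=1 & 1 & \text{none}\\
\lambda\leq c_2 & 2\ell-1 & -\ell\\
c_2<\lambda\leq c_1 & 2\ell & \text{none}\\
c_1<\lambda\leq c_1+c_2 & 2\ell & \ell\\
c_1+c_2<\lambda & 2\ell+1 & \text{none}
\end{array}
\end{equation}

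\begin{defn}
A \emph{type} is a pair $\sigma=(k,\epsilon)$, where $k\in\Z$ and
\[
\epsilon=\epsilon_1\epsilon_2\epsilon_3\in\{000,\,100,\,110,\,011,\,001,\,010\}.
\]
Its four classes are $C_i(k)-\epsilon_iE_2$ for $i=1,2,3$, together with $E_2$ if $\epsilon\neq000$ and $F-E_2$ if $\epsilon=000$. The \emph{stratum} $\jj_\sigma$ is the set of $J$ for which these classes are represented by embedded $J$--spheres.
\end{defn}

Thus $\epsilon$ records which members of the chain pass through the second blown-up point. The four classes form a basis of $H_2(M)$, and distinct ones have intersection number 0 or 1. Their intersection graph is a path, except for $\epsilon=010$, where it is a star with three leaves. By positivity of area, $\jj_\sigma$ is empty unless $k$ is full, or $k$ is partial and $\epsilon_1=0$.

\begin{lemma}\label{strata}
The $G$--invariant sets $\jj_\sigma$ partition $\jj$, and they can be ordered so that the union of each initial segment is open. For $\sigma=(k_n,\epsilon)$, the set $\jj_\sigma$ is a locally flat submanifold of codimension $2(n+\epsilon_1+\epsilon_2+\epsilon_3)$.
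\end{lemma}

\begin{proof}
Fix $J$ and apply Lemma \ref{classes} to the stable curves given by (E). The classes $\alpha,\beta,\gamma$ are linearly independent. Hence there is an embedded sphere in class $\alpha$, one in class $E_1$ or $\beta$, and one in class $F-E_1$ or $\gamma$. The alternatives are exclusive, because $E_1\cdot\beta=(F-E_1)\cdot\gamma=-1$. If neither $\beta$ nor $\gamma$ is represented, then $F-E_2$ cannot decompose, so it is represented.

The stable curve in class $B-E_1$ has exactly one nonvertical component, in a class $B-jF-r_1E_1-r_2E_2$ with $r_i\in\{0,1\}$. In the sum of the other components, $\gamma$ and $\beta$ have coefficients $j\geq0$ and $j+r_1-1\geq0$. So this component has class $C_1(k)-\epsilon_1E_2$ for some $k$ and $\epsilon_1$. It is the only $J$--sphere in a class of this form, since any two such classes intersect negatively. Finally $\epsilon_1\epsilon_3=0$, since $(C_1-E_2)\cdot(C_3-E_2)=-1$. Thus $J$ has exactly one type.

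Let $a(\sigma)$ be the total area of the first three classes of $\sigma$. If $J\in\jj_{\sigma'}$ lies in the closure of $\jj_\sigma$, then these three classes are represented by stable $J$--curves. By the argument just given, the three curves contain the first three spheres of $J$, one each. Hence $\sigma'=\sigma$ or $a(\sigma')<a(\sigma)$, and we order the strata by decreasing $a$.

A stable curve in the class of a negative sphere contains that sphere, and equals it by area. So, by Gromov compactness, the four spheres vary continuously on $\jj_\sigma$. The normal Cauchy--Riemann operator of an embedded sphere of self-intersection $-m<0$ is injective, with cokernel of dimension $2(m-1)$ \cite{HLS}. This cokernel is spanned by variations of $J$ supported away from the other spheres \cite[\S3.2]{MS}. In a chart of $\jj$ centered at $J$, choose a space $\mathcal E$ of variations mapping isomorphically onto the sum of the four cokernels, and a closed complement $\mathcal E'$. By the implicit function theorem, $\jj_\sigma$ is near $J$ the graph of a continuous map from $\mathcal E'$ to $\mathcal E$. The dimension of $\mathcal E$ is the stated codimension.
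\end{proof}

\section{Homotopy type of the strata}\label{se:strata}

\subsection{Toric actions}\label{ss:toric}
Put $(b,f,e,e')=(\mu,1,c_1,c_2)$; we will let these numbers vary in Section \ref{ss:circles}. For $k$ full or partial, let $\Delta(k)\subset\R^2$ be the pentagon on which the functions
\[
L_1=x,\quad L_2=y,\quad L_3=b+kf-x-2ky,\quad L_4=L_3+L_5-e,\quad L_5=f-y
\]
are nonnegative. Their indices are read modulo 5. This is the moment trapezoid of an even Hirzebruch surface with one corner cut off. Its edges $L_i=0$ represent, in order, the classes
\[
F,\qquad B+kF,\qquad F-E_1,\qquad E_1,\qquad B-kF-E_1 .
\]
So $F,C_1(k),C_2(k),C_3(k)$ are consecutive edges, and every edge other than $C_1(k)$ has length greater than $c_2$.

Call $(k,i)$ \emph{admissible} if the edges $i$ and $i+1$ both have length greater than $c_2$. A full index has five admissible corners, and a partial index has three. For admissible $(k,i)$, the further inequality $L_i+L_{i+1}\geq e'$ defines a Delzant hexagon $\Delta_i(k)$. By (U), its toric manifold is symplectomorphic to $(M,\om)$ by a map that respects $B,F,E_1,E_2$. We obtain a 2--torus $\TT_i(k)\subset G$.

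\subsection{Models for the configurations}
An \emph{orthogonal configuration} is a union of embedded symplectic spheres that meet $\om$--orthogonally.

\begin{lemma}\label{model}
Suppose $\jj_\sigma\neq\emptyset$. There is a closed symplectic 4--manifold $M_\sigma$ containing an orthogonal configuration $\Gamma_\sigma$ with the graph, self-intersections and areas of $\sigma$, such that $M_\sigma\setminus\Gamma_\sigma$ is symplectomorphic to a star-shaped open subset of $\C^2$.
\end{lemma}

\begin{proof}
Place a vertex of a Delzant polygon at the origin, with its two edges along the axes. The complement of the spheres over the other edges is then the preimage of a convex set containing $0$ under $(\pi|\zeta_1|^2,\pi|\zeta_2|^2)\colon\C^2\to\R^2$, so it is star-shaped. Cutting the five corners of $\Delta(k)$ in turn, beginning with $F\cap C_1$ and $C_1\cap C_2$, gives hexagons in which four consecutive edges realize $\epsilon=100,110,011,001,000$.

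For $\epsilon=010$, apply the same remark to the pentagon. The complement of the chain $C_1\cup C_2\cup C_3$ is a star-shaped domain $\Omega$. Over the interior of the edge $C_2$, the boundary of $\Omega$ is a circle bundle over an annulus of area $\om(C_2)>c_2$. The radial Liouville form restricts there to $\rho$ times a connection form, where $\rho$ is the lattice distance from the origin to that edge. We have $\rho=\mu+k+1-c_1$ if $k\geq0$ and $\rho=\mu-k$ if $k<0$, so $\rho>c_2$.

Choose a closed disc of area $a>c_2$ in the annulus. A connection over a disc is determined up to gauge by its curvature. So the part of $\partial\Omega$ over the disc, with its Liouville form, is isomorphic to $\{\pi|\zeta_1|^2=\rho,\ \pi|\zeta_2|^2\leq a\}$. Extending radially identifies the cone on it with the toric region over
\[
0<x\leq\rho,\qquad 0\leq y\leq ax/\rho ,
\]
where the edge $x=\rho$ corresponds to the disc in $C_2$. In this chart make the toric blow-up of size $c_2$ at the vertex $(\rho,0)$. The exceptional sphere meets the proper transform of $C_2$ orthogonally. The complement of the four spheres is $\Omega$ minus the part of the cone where $x-y\geq\rho-c_2$. This is still star-shaped, because $\rho-c_2>0$.
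\end{proof}

Write $Y_{hG}=EG\times_GY$ for the homotopy orbit space of a $G$--space $Y$, formed over a CW model of $BG$.

\begin{prop}\label{orbit}
If $\jj_\sigma\neq\emptyset$, then $(\jj_\sigma)_{hG}$ is weakly equivalent to $BS^1$ when $\epsilon=010$, and to $B(S^1\times S^1)$ otherwise.
\end{prop}

This follows from Lemma \ref{model} and Gromov's theorems on $\R^4$. The proof is given in Appendix \ref{app}.

\subsection{The upper bound}
Let $\delta=1$ if there is a partial index and $\delta=0$ otherwise, and set
\[
P(q)=(1+q+\dots+q^{d-1})\,\frac{1+3q+q^2}{(1-q)^2}+\delta\,q^d\,\frac{1+2q}{(1-q)^2}.
\]

\begin{cor}\label{upper}
The group $G$ is connected, $H^{\mathrm{odd}}(BG)=0$, and $\dim H^{2j}(BG)$ is at most the coefficient of $q^j$ in $P(q)$.
\end{cor}

\begin{proof}
All strata but one have codimension at least 2, so the open stratum $\jj_0$ is nonempty and connected. The total space of the fibration $\jj_0\to(\jj_0)_{hG}\to BG$ is simply connected. Hence so is $BG$.

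Now build $BG\simeq\jj_{hG}$ by adding the strata in the order of Lemma \ref{strata}. At each step we add a closed, locally flat subspace $(\jj_\sigma)_{hG}$, which is coorientable because it is simply connected. By the Thom isomorphism \cite{Ee,AB}, the relative cohomology is $H^*((\jj_\sigma)_{hG})$ shifted by the codimension, so it lies in even degrees. Give $q$ degree 2. The four types $(k_n,\epsilon)$ with $\epsilon_1=0$ contribute at most
\[
q^n\left(\frac{1+q+q^2}{(1-q)^2}+\frac{q}{1-q}\right)=q^n\,\frac{1+2q}{(1-q)^2}.
\]
When $k_n$ is full, the other two types contribute at most $q^n(q+q^2)/(1-q)^2$. The total is $P(q)$.
\end{proof}

\section{The Lie algebra $\pi_*(G)\otimes\Q$}\label{se:Lie}

\subsection{Circle actions}\label{ss:circles}
Let $(b,f,e,e')$ now denote the values of a variable class $a\in H^2(M)$ on $B,F,E_1,E_2$. Let $\mathcal V$ be the space of cubic forms in $a$, modulo the multiples of $a^2=2bf-e^2-e'^2$. Forms of the shape $C(b,f,e)+c\,e'^3$ inject into $\mathcal V$, as one sees from the coefficients of $e'$ and $e'^2$.

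By Corollary \ref{upper}, the restriction $H^2(M_{hG})\to H^2(M)$ is onto. Choose a linear right inverse $a\mapsto\tilde a$. Integration over the fiber defines a linear map
\[
\Phi\colon\pi_1=H_2(BG)\to\mathcal V,\qquad \Phi(\xi)(a)=\Big\langle\int_M\tilde a^3,\ \xi\Big\rangle .
\]
Adding to $\tilde a$ a class $l(a)$ from the base adds $3\langle l(a),\xi\rangle a^2$. So $\Phi(\xi)$ depends only on the smooth bundle over a cycle representing $\xi$, and may be computed with any linear lift defined over that cycle.

\begin{lemma}\label{circles}
There are linearly independent $u_1,\dots,u_5,s\in\mathcal V$, not depending on $\mu$, with the following property. Put
\begin{gather*}
u_1(k)=u_1+k(u_5-u_2)+k^2s,\qquad u_2(k)=u_2-ks,\qquad u_3(k)=u_3+k^2s,\\
u_4(k)=u_4+k(k+1)s,\qquad u_5(k)=u_5+ks .
\end{gather*}
Then $\Phi$ sends the circles of $\TT_i(k)$ generated by $L_i$ and $L_{i+1}$ to $u_i(k)$ and $u_{i+1}(k)$.
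\end{lemma}

\begin{proof}
Let $j=i$ or $i+1$. For $a$ near $[\om]$, the hexagon $\Delta_i(k)$ with parameters $(b,f,e,e')$ gives an invariant form $\om_a$ in class $a$ on the same toric manifold. Let $\tau$ generate $H^2(BS^1)$. The equivariant class $[\om_a+L_j\tau]$ is the lift of $a$ that vanishes at the fixed points where $L_j=0$, so it is linear in $a$. Therefore the value of $\Phi$ is
\[
3\int_ML_j\,\om_a^2=6\int_{\Delta_i(k)}L_j=m_j-e'^3,\qquad\text{where } m_j=6\int_{\Delta(k)}L_j .
\]
The pentagon is a trapezoid minus a triangle. Over the trapezoid, six times the integrals of $1,L_3,L_5$ are $6bf$, $3b^2f+k^2f^3$ and $3bf^2+kf^3$. Over the triangle they are $3e^2$, $e^3$ and $e^3$. Since $L_1=b-kf+2kL_5-L_3$ and $L_2=f-L_5$, we get
\begin{align*}
m_1&=3b^2f-3be^2+e^3+k(3fe^2-2e^3)+k^2f^3,\\
m_2&=3bf^2-3fe^2+e^3-kf^3,\\
m_3&=3b^2f-e^3+k^2f^3,\\
m_4&=3b^2f+3bf^2-6bfe+e^3+k(k+1)f^3,\\
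m_5&=3bf^2-e^3+kf^3 .
\end{align*}
Take $s=f^3$ and $u_j=m_j|_{k=0}-e'^3$. Independence follows by looking successively at the monomials $be^2$, $bfe$, $fe^2$, $f^3$, $b^2f$ and $bf^2$.
\end{proof}

\subsection{Algebraic computations}\label{ss:algebra}
Let $V$ be the span of $u_1,\dots,u_5,s$, and let $v_1,\dots,v_5,h$ be the dual coordinates. We call the polynomial degree in $\Q[V]$ the \emph{weight}, and indicate it by a subscript. Define
\[
I=(v_1v_3,\ v_1v_4,\ v_2v_4,\ v_3v_5,\ v_2v_5+v_1h),\qquad Q=\Q[V]/I .
\]
For every $k$, the vectors $u_1(k),\dots,u_5(k),s$ form another basis of $V$. Its dual coordinates are $v_i(k)=v_i$ for $i=1,3,4$, and
\begin{gather*}
v_2(k)=v_2+kv_1,\qquad v_5(k)=v_5-kv_1,\\
h(k)=h+k^2v_1+kv_2-k^2v_3-k(k+1)v_4-kv_5 .
\end{gather*}
Modulo $v_1v_3$ and $v_1v_4$ we have $v_2(k)v_5(k)+v_1h(k)=v_2v_5+v_1h$. So $I$ is given by the same formulas in each of these coordinate systems.

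Let $\Zz(k)$ be the union of the planes $\langle u_i(k),u_{i+1}(k)\rangle$ with $(k,i)$ admissible, and let $\Zz=\bigcup\Zz(k)$. These are coordinate planes in the $k$th system. If $k$ is full, the ideal of $\Zz(k)$ is $I+(h(k))$, and the quotient has Hilbert series $(1+3q+q^2)/(1-q)^2$. If $k$ is partial, the ideal is $I+\aaa$, where
\[
\aaa=(h(k),v_j(k)),\qquad j=2\ \text{ if }k<0,\qquad j=5\ \text{ if }k>0,
\]
and the series is $(1+2q)/(1-q)^2$. If there is no partial index we put $\aaa=(1)$. Finally, set
\[
\Pi=h(k_0)\cdots h(k_{d-1}),\qquad I_\mu=I+\Pi\,\aaa .
\]

\begin{lemma}\label{hilbert}
The ideal of $\Zz$ is $I_\mu$, and $\Q[V]/I_\mu$ has Hilbert series $P(q)$. The given generators of $I_\mu$, and those of $I$, are Gr\"obner bases. No $h(k)$ is a zero divisor in $Q$.
\end{lemma}

\begin{proof}
Clearly $I_\mu$ vanishes on $\Zz$. Use the reverse lexicographic order with $h>v_5>\dots>v_1$. The leading terms of the generators are the five products $v_iv_{i+2}$, together with $h^d$ if $\delta=0$, or $h^{d+1}$ and $h^dv_j$ if $\delta=1$. Sort the monomials divisible by none of these by their power of $h$. They are counted by $P(q)$, so the Hilbert series of $\Q[V]/I_\mu$ is at most $P(q)$.

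Each plane of $\Zz(k)$ contains one of the vectors $-u_2(k)$, $u_4(k)-u_3(k)$, $u_5(k)$, on which $h(k')$ takes the value $k-k'$. So the product $h(k_0)\cdots h(k_{n-1})$ vanishes on $\Zz(k_0),\dots,\Zz(k_{n-1})$, but on no plane of $\Zz(k_n)$. Multiply it by a monomial basis of the functions on $\Zz(k_n)$, and let $n$ vary. The resulting functions on $\Zz$ are linearly independent, and they are again counted by $P(q)$. This proves the statements about $I_\mu$.

Since $I_\mu$ and $I$ agree in weights below $d$, and $d\to\infty$ with $\mu$, the five quadrics are a Gr\"obner basis of $I$. Their leading terms do not involve $h$, so $h$ is not a zero divisor. By the change of coordinates, neither is $h(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cohomology}]
Fix a projection $\mathcal V\to V$ and compose $\Phi$ with it. The dual map extends to a ring homomorphism $\Q[V]\to H^*(BG)$. By Lemma \ref{circles}, the composite
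\[
\Q[V]\longrightarrow H^*(BG)\longrightarrow\prod H^*(B\TT_i(k))
\]
is restriction to the planes of $\Zz$. By Lemma \ref{hilbert} its image has Hilbert series $P(q)$, which is the upper bound of Corollary \ref{upper}. Hence the first map is onto and the second is injective, so
\[
H^*(BG)=\Q[V]/I_\mu=Q/\Pi\aaa .
\]
In particular $\Phi$ identifies $\pi_1$ with the span of $\Zz$. This span is $V$ if $\mu>1$ and $\{h=0\}$ if $\mu=1$.
\end{proof}

\subsection{The limit at infinity}
We need only the elementary construction, going back to Thurston, that enlarges the base of a ruling.

\begin{lemma}\label{limit}
There are a simply connected space $B_\infty$ with $H^*(B_\infty)=Q$ and a map $BG\to B_\infty$ that induces the projection $Q\to Q/\Pi\aaa$.
\end{lemma}

\begin{proof}
On the fibers $(M_p,\om_p)$ of the universal bundle over $BG_\mu$, choose a continuous family of tame structures $J_p$. Each $J_p$ has only finitely many vertical spheres of negative self-intersection. By (E) it therefore has an embedded sphere in class $F$. By automatic transversality the nearby $F$--spheres foliate a neighborhood of it, and this foliation persists when $p$ varies slightly. Pull back from the leaf space a compactly supported nonnegative 2--form of integral 1, and patch these forms with a partition of unity on $BG_\mu$. We obtain closed forms $\eta_p$ Poincar\'e dual to $F$.

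At most one $F$--sphere passes through any point, and its tangent plane lies in the kernel of every summand of $\eta_p$. Hence $\eta_p^2=0$ and $\om_p\wedge\eta_p\geq0$, so $\om_p+\tau\eta_p$ is symplectic for all $\tau\geq0$. By (U) and Moser's theorem, the forms $\om_p+\eta_p$ give the bundle the structure group $G_{\mu+1}$. Its classifying map $BG_\mu\to BG_{\mu+1}$ commutes with $\Phi$, because the smooth bundle has not changed. It therefore induces the natural projection in cohomology. Let $B_\infty$ be the mapping telescope of $BG_\mu\to BG_{\mu+1}\to\cdots$.
\end{proof}

\subsection{Koszul duality}
We recall the algebra we need from \cite[Chapters 1, 2 and 4]{PP}. A module $N$ over a connected graded algebra $A$ has a \emph{linear resolution} if, for some $m$, each $\Tor^A_p(N,\Q)$ is concentrated in weight $m+p$. The algebra is \emph{Koszul} if $\Q$ has a linear resolution. This holds when $A$ is defined by a Gr\"obner basis of quadrics. For such $A$ and $N$, the algebra $\Ext_A(\Q,\Q)$ has generators $A_1^*$ and relations $A_2^*\subset A_1^*\otimes A_1^*$. The module $\Ext_A(N,\Q)$ has generators $N_m^*$ and relations $N_{m+1}^*\subset A_1^*\otimes N_m^*$.

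\begin{lemma}\label{koszul}
Let $Y$ be simply connected, and suppose that $A=H^*(Y)$ is a Koszul algebra generated by the finite dimensional space $A_1=H^2(Y)$.
\begin{enumerate}
\item The Lie algebra $\pi_*(\Omega Y)\otimes\Q$ is generated by $A_1^*$, in degree 1. Its relations are the symmetric tensors that annihilate the quadratic relations of $A$.
\item Let $Y'\to Y$ have homotopy fiber $\Ff$. Suppose that $N=H^*(Y,Y')$ is finitely generated in degree $2m$ and has a linear resolution. Then the $H_*(\Omega Y)$--module $\widetilde H_*(\Ff)$ has generators $N_m^*$, in degree $2m-1$, and relations $N_{m+1}^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Filtering cobar constructions by word length gives the Eilenberg--Moore spectral sequences \cite[Chapters 7 and 8]{McC}
\[
\Ext_A(\Q,\Q)\Rightarrow H_*(\Omega Y),\qquad \Ext_A(N,\Q)\Rightarrow\widetilde H_{*-1}(\Ff).
\]
The first is a spectral sequence of algebras, and the second is a module over the first. The term $\Ext^p$ lies in total degree $p$ in the first and $2m+p$ in the second. Differentials raise $p$ and lower the total degree, so they vanish. Each total degree contains only one $p$, so there is no extension problem. This proves (2), and (1) follows from the Milnor--Moore theorem.
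\end{proof}

The next argument is a Koszul filtration in the sense of \cite{CTV}.

\begin{lemma}\label{linear}
The ideal $\Pi\aaa\subset Q$ has a linear resolution, with generators in weight $m=d+\delta$.
\end{lemma}

\begin{proof}
Since $\Pi$ is not a zero divisor, it suffices to treat $\aaa$, and we may assume that there is a partial index $k$. For $S\subset\Z/5$, let $\aaa_S\subset Q$ be generated by $h(k)$ and the $v_i(k)$ with $i\in S$. The module $\aaa_\emptyset$ is free, and $Q/\aaa_\emptyset$ is defined by the monomials $v_i(k)v_{i+2}(k)$. So for $j\notin S$ there is an exact sequence
\[
0\to\aaa_S\to\aaa_{S\cup\{j\}}\to(Q/\aaa_{S'})(-1)\to0,\qquad S'=S\cup\{j+2,j+3\}.
\]
For $p\geq1$ we have $\Tor_p(Q/\aaa_{S'},\Q)=\Tor_{p-1}(\aaa_{S'},\Q)$. Induction on $p$, and then on $|S|$, shows that $\Tor_p(\aaa_S,\Q)$ is concentrated in weight $p+1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
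Connectedness was proved in Corollary \ref{upper}. Define
\[
y_0=u_1,\quad x_0=-u_2,\quad z=-u_3,\quad y_1=-u_4,\quad x_1=u_5,\quad t=u_5(-1)=u_5-s .
\]
By Lemma \ref{circles} these are classes of Hamiltonian circle actions, the last one when $\mu>1$. The dual coordinates $Y_0,X_0,Z,Y_1,X_1,T$ satisfy
\[
(v_1,v_2,v_3,v_4,v_5,h)=(Y_0,\,-X_0,\,-Z,\,-Y_1,\,X_1+T,\,-T),
\]
so that
\begin{equation}\label{ideal}
I=\big(Y_0Z,\ \ Y_0Y_1,\ \ X_0Y_1,\ \ Z(X_1+T),\ \ X_0X_1+(X_0+Y_0)T\big).
\end{equation}

\subsubsection{The case $\mu=1$ and statements (S1) and (S2)}
By \eqref{table}, the ideal $I_\mu$ is obtained from $I$ by adding, respectively,
\[
T;\qquad T(X_0+Y_0)\ \text{ and }\ T(X_1+Z);\qquad T(X_0+Y_0+X_1+Z).
\]
By Lemma \ref{hilbert}, $H^*(BG)$ is Koszul in all three cases, so Lemma \ref{koszul}(1) applies. Setting $T=0$ in \eqref{ideal} leaves five monomials, and we get $\Lambda_0$. In case (S1), the 14 relations of $\Lambda_1$ annihilate the 7 quadrics. In case (S2), the 15 relations of $\Lambda_2$ annihilate the 6 quadrics. Since $\dim\mathrm{Sym}^2V=21$, there are no other relations.

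In the same way, the 16 relations of $\Lambda_3$ annihilate the 5 quadrics \eqref{ideal}. Hence
\[
\pi_*(\Omega B_\infty)\otimes\Q=\Lambda_3 .
\]

\subsubsection{Statements (S3) and (S4)}
By \eqref{table}, $m=d+\delta$ equals $2\ell$ in the cases (a) and $2\ell+1$ in the cases (b). In particular $m\geq3$. Rationalize the map $BG\to B_\infty$ and let $\Ff$ be its homotopy fiber. It is simply connected, because the map is an isomorphism on $H_2$. We have $H^*(B_\infty,BG)=\Pi\aaa$. By Lemmas \ref{koszul} and \ref{linear}, the $\Lambda_3$--module $W=\widetilde H_{*+1}(\Ff)$ has its generators in degree $2m-2$ and its relations in degree $2m-1$.

Thus $\kk=\pi_*(\Omega\Ff)$ vanishes below degree $2m-2\geq4$, and $\pi_*\to\Lambda_3$ is an isomorphism in degrees 1 and 2. These degrees contain the generators and relations of $\Lambda_3$. So the map has a section, and $\pi_*=\Lambda_3\ltimes\kk$.

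The Hurewicz map $\kk\to W$ is $\Lambda_3$--linear, up to signs that depend only on the degree. Indeed, over a 2--sphere that lifts to $BG$ the fibration has a section. It is then clutched by a loop of based self-maps of $\Ff$, and this loop induces both the bracket on $\kk$ and the action on $W$. The Hurewicz map is onto in degree $2m-2$, which generates $W$, so it is onto. Therefore $\Ff$ is rationally a wedge of spheres, and $\kk$ is free with $\kk/[\kk,\kk]=W$ \cite[Theorem 24.5]{FHT}.

The ideal $[\kk,\kk]$ vanishes below degree $4m-4>2m-1$. Hence the relations of $W$ already hold in $\kk$, and $\kk\to W$ has a $\Lambda_3$--linear section. We conclude that
\[
\pi_*=\Lambda_3\ltimes\LL(W).
\]
This Lie algebra is presented by the generators and relations of $\Lambda_3$ together with those of $W$.

In case (S4) the module $\Pi\aaa$ is free of rank one, so $W=\Q w$ with $\deg w=2m-2$. This degree is even, so $\LL(W)=\Q w$. The action of $\Lambda_3$ on it is trivial for reasons of degree.

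In case (S3), choose generators $g_1,g_2$ of $\aaa$, and let $w_1,w_2$ be dual to $\Pi g_1,\Pi g_2$. By Lemma \ref{koszul}(2), $W_{2m-1}$ is dual to the space of pairs $(l_1,l_2)$ of linear forms with $l_1g_1+l_2g_2=0$ in $Q$. The bracket $[\xi,w_i]$ is the functional $(l_1,l_2)\mapsto l_i(\xi)$. This space has dimension $12-\dim\aaa_2=12-(16-7)=3$.

In case (a) we have $k=-\ell$, and we take $g_2=v_2(k)$ and $g_1=h(k)-kg_2$. A basis of the space of pairs is
\[
(v_2,\ \ell^2v_3-h),\qquad(0,\ v_4),\qquad(v_1,\ v_5).
\]
In case (b) we have $k=\ell$, and we take $g_2=v_5(k)$ and $g_1=h(k)+kg_2$. A basis is
\[
(v_5,\ \ell(\ell+1)v_4-h),\qquad(0,\ v_3),\qquad(v_1,\ v_2).
\]
Evaluating these pairs on $x_0,y_0,x_1,y_1,z,t$ gives the nine relations in (S3). \qed

\section{Comparison with the original statement}\label{se:comparison}

We refer to the arXiv version of \cite{AP}. Statement (S3) of its Theorem 1.1, and the description of the Pontryagin ring in its Section 4.7, say that $w_1$ and $w_2$ commute with all generators. If this were true for some choice of generators, the dimension of $\pi_*$ in degree $\deg w_i+1$ would be at most that of $\Lambda_3$. We have just seen that it is larger by three. In fact $W$ is infinite dimensional. The Hilbert series of $Q$ and $\aaa$ are $(1+3q+q^2)/(1-q)^3$ and $(2q+3q^2)/(1-q)^3$, so Lemma \ref{linear} gives
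\[
\sum_{p\geq0}\dim W_{2m-2+p}\,\tau^p=\frac{2-3\tau}{1-3\tau+\tau^2}=2+3\tau+7\tau^2+18\tau^3+\cdots .
\]

The need for a correction can also be seen from \cite[Theorem 1.5]{AP} alone, where the two higher relations have the form $\Pi g_1$ and $\Pi g_2$. They give generators $\theta_1,\theta_2$ of the minimal model of $BG$ with $d\theta_i=\Pi g_i$. The cocycle $g_2\theta_1-g_1\theta_2$ has odd degree, so it is exact. It is therefore the quadratic part of the differential of another generator, and this means that some product $[\xi,w_i]$ is nonzero.

Our generators of $\Pi\aaa$ agree up to sign with the higher relations in that theorem: in its notation, $h(-k)=A_k$ and $h(k)=-B_k$. For $\mu>1$, its quadrics $X_1Z$ and $X_0X_1$ should carry the terms in $T$ shown in \eqref{ideal}. These terms are dual to the equalities $[z,t]=[x_1,z]$ and $[y_0,t]=[x_0,t]=[x_1,x_0]$ found in \cite{AP}.

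\appendix

\section{Configurations of symplectic spheres}\label{app}

We prove Proposition \ref{orbit}, using three classical results.
\begin{enumerate}
\item[(G1)] (Gromov, McDuff \cite[Theorem 9.4.2]{MS}) Let $Y$ be a connected symplectic 4--manifold with no symplectic sphere of self-intersection $-1$. Let $K\subset\R^4$ be compact and star-shaped, and let $\psi$ be a symplectomorphism from $\R^4\setminus K$ onto the complement of a compact subset of $Y$. Then, outside any given neighborhood of $K$, the map $\psi$ agrees with a symplectomorphism $\R^4\to Y$.
\item[(G2)] (Gromov \cite[\S9.5]{MS}) The group of compactly supported symplectomorphisms of a star-shaped open subset of $\R^4$ is weakly contractible.
\item[(N)] (\cite[\S3]{GS}) Orthogonal configurations with the same graph, self-intersections and areas have neighborhoods that are symplectomorphic by a map matching the spheres.
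\end{enumerate}
We also use the usual parametric consequences of Moser's argument and Hamiltonian isotopy extension, as in \cite{Ab,LP} and \cite[\S4]{Ev}. The orbit map from $G$ to a space of orthogonal trees of spheres is a Serre fibration. So are the maps that restrict a stabilizer to one of the spheres, and then to its normal bundle. The subgroup acting trivially on the tangent spaces along a sphere is weakly equivalent to the subgroup acting trivially near it.

Let $\mathcal C$ be the space of orthogonal configurations in $M$ whose spheres represent the four classes of $\sigma$. Let $\jj_\sigma^\perp\subset\jj_\sigma$ consist of those $J$ whose four spheres form an element of $\mathcal C$.

\medskip
{\it Step 1: The inclusion $\jj_\sigma^\perp\subset\jj_\sigma$ is a weak equivalence.}
This is a variant of \cite[Lemma 2.3]{Go}. Let $P,P'$ be the tangent planes of the two $J$--spheres at a node. Then $P'$ is the graph of a linear map $A\colon P^\om\to P$, which we extend by zero on $P$. In the splitting $P\oplus P^\om$ we have
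\[
(1-\tau A)\,J\,(1-\tau A)^{-1}=\begin{pmatrix}J_1&(1-\tau)(AJ_2-J_1A)\\0&J_2\end{pmatrix}.
\]
This structure is tame for $\tau=0$ and $\tau=1$, hence for all $\tau\in[0,1]$. Choose a cutoff function $\chi$ with values in $[0,1]$, equal to 1 near 0, supported in $[0,\kappa]$, and with $|r\chi'(r)|\leq\kappa$. In exponential coordinates at the node put
\[
\phi_\tau(v)=v-\tau\chi(|v|)Av .
\]
Then $d\phi_\tau=1-\tau\chi A+O(\kappa)$. So for small $\kappa$, uniformly on compact families of $J$, the map $\phi_\tau$ is a diffeomorphism and $(\phi_\tau)_*J$ is tame. Doing this at every node deforms a compact family within $\jj_\sigma$ into $\jj^\perp_\sigma$. The members that already lie in $\jj^\perp_\sigma$ do not move, since for them $A=0$.

\medskip
{\it Step 2: The group $G$ acts transitively on $\mathcal C$.}
Let $\Gamma\in\mathcal C$, and let $\Omega=M_\sigma\setminus\Gamma_\sigma\subset\R^4$ be as in Lemma \ref{model}. By (N), there is a symplectomorphism $\psi$ from a neighborhood $M_\sigma\setminus K$ of $\Gamma_\sigma$ onto a neighborhood of $\Gamma$. We may enlarge the compact set $K\subset\Omega$ so that it is star-shaped. Form $Y$ by gluing $\R^4\setminus K$ to $M\setminus\Gamma$ along $\Omega\setminus K$. By excision, $H_2(Y)=H_2(M\setminus\Gamma)$. The intersection form vanishes on this group, because the spheres of $\Gamma$ span $H_2(M)$. So (G1) applies, and gives a symplectomorphism $\Omega\to M\setminus\Gamma$ that equals $\psi$ outside a compact set. It extends to a symplectomorphism $(M_\sigma,\Gamma_\sigma)\to(M,\Gamma)$.

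Any two elements of $\mathcal C$ therefore differ by a symplectomorphism of $M$. It fixes a basis of $H_2(M)$, so it lies in $G$.

\medskip
{\it Step 3: Reduction to a stabilizer.}
By Step 2, the equivariant map $\jj_\sigma^\perp\to\mathcal C$ is a Serre fibration. Its fiber over $\Gamma$ consists of the tame $J$ that preserve the tangent planes of $\Gamma$. Since $\Gamma$ is orthogonal, this fiber contains a compatible structure $J_0$. The Cayley transform $J\mapsto(J+J_0)^{-1}(J-J_0)$ identifies the fiber with the set of $J_0$--antilinear endomorphisms of $TM$ of norm less than 1 that preserve those planes. This set is convex. Hence
\[
(\jj_\sigma)_{hG}\simeq\mathcal C_{hG}\simeq BG_\Gamma,
\]
where $G_\Gamma$ is the stabilizer of $\Gamma$.

\medskip
{\it Step 4: The stabilizer.}
Number the spheres $S_1,\dots,S_4$ so that $S_1$ has the most nodes, and each later sphere meets the union of the earlier ones in one point. Restrict elements of $G_\Gamma$ to $S_1$, then to its normal bundle, and pass to the subgroup acting trivially near $S_1$. Repeat with $S_2$, $S_3$ and $S_4$. This gives a tower of fibrations, whose bases are as follows up to weak equivalence.\footnote{At a node with a later sphere, the gauge transformations that occur have zero derivative in a standard chart. This condition does not change the homotopy type.}
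\begin{itemize}
\item The group of symplectomorphisms of $S_1$ fixing its nodes. It is equivalent to a circle if there are two nodes, and contractible if there are three \cite[\S4.2]{Ev}.
\item The gauge group of the normal bundle of $S_1$, which is equivalent to a circle \cite[\S4.1]{Ev}.
\item For each later sphere, the group of compactly supported symplectomorphisms of a disc fixing at most one marked point, and the group of compactly supported maps from the disc to $\mathrm{SL}(2,\R)$. The first is contractible by Smale's theorem, and the second because $\Omega^2S^1$ is contractible.
\end{itemize}
The last fiber is the group of compactly supported symplectomorphisms of $M\setminus\Gamma\cong\Omega$, which is weakly contractible by (G2). So $G_\Gamma$ is connected and aspherical. Its fundamental group is $\Z$ if the graph is a star, and $\Z^2$ if it is a path. This proves Proposition \ref{orbit}. \qed

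\begin{thebibliography}{ALLP}

\bibitem[Ab]{Ab} M. Abreu, Topology of symplectomorphism groups of $S^2\times S^2$, Invent. Math. 131 (1998), 1--23.

\bibitem[AGK]{AGK} M. Abreu, G. Granja and N. Kitchloo, Compatible complex structures on symplectic rational ruled surfaces, Duke Math. J. 148 (2009), 539--600.

\bibitem[AM]{AM} M. Abreu and D. McDuff, Topology of symplectomorphism groups of rational ruled surfaces, J. Amer. Math. Soc. 13 (2000), 971--1009.

\bibitem[AE]{AE} S. Anjos and S. Eden, The homotopy Lie algebra of symplectomorphism groups of 3-fold blow-ups of $(S^2\times S^2,\sigma_{std}\oplus\sigma_{std})$, arXiv:1702.03572.

\bibitem[AKP]{AKP} S. Anjos, J. K\k{e}dra and M. Pinsonnault, Embedding more than 8 symplectic balls in $\CP^2$, arXiv:2605.24161.

\bibitem[ALP]{ALP} S. Anjos, F. Lalonde and M. Pinsonnault, The homotopy type of the space of symplectic balls in rational ruled 4-manifolds, Geom. Topol. 13 (2009), 1177--1227.

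\bibitem[ALLP]{ALLP} S. Anjos, J. Li, T.-J. Li and M. Pinsonnault, Stability of the symplectomorphism group of rational surfaces, arXiv:1911.00961.

\bibitem[AP]{AP} S. Anjos and M. Pinsonnault, The homotopy Lie algebra of symplectomorphism groups of 3-fold blow-ups of the projective plane, Math. Z. 275 (2013), 245--292; arXiv:1201.5077.

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, The Yang--Mills equations over Riemann surfaces, Philos. Trans. Roy. Soc. London Ser. A 308 (1983), 523--615.

\bibitem[Av]{Av} L. Avramov, Golod homomorphisms, in Lecture Notes in Math. 1183, Springer, 1986, 59--78.

\bibitem[Be]{Be} A. Berglund, Koszul spaces, Trans. Amer. Math. Soc. 366 (2014), 4551--4569.

\bibitem[CTV]{CTV} A. Conca, N. V. Trung and G. Valla, Koszul property for points in projective spaces, Math. Scand. 89 (2001), 201--216.

\bibitem[Ee]{Ee} J. Eells, Alexander--Pontrjagin duality in function spaces, Proc. Sympos. Pure Math. 3, Amer. Math. Soc., 1961, 109--129.

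\bibitem[Ev]{Ev} J. D. Evans, Symplectic mapping class groups of some Stein and rational surfaces, J. Symplectic Geom. 9 (2011), 45--82.

\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational Homotopy Theory}, Springer, 2001.

\bibitem[GS]{GS} D. Gay and A. Stipsicz, Symplectic surgeries and normal surface singularities, Algebr. Geom. Topol. 9 (2009), 2203--2223.

\bibitem[Go]{Go} R. Gompf, A new construction of symplectic manifolds, Ann. of Math. 142 (1995), 527--595.

\bibitem[Gr]{Gr} M. Gromov, Pseudo holomorphic curves in symplectic manifolds, Invent. Math. 82 (1985), 307--347.

\bibitem[HLS]{HLS} H. Hofer, V. Lizan and J.-C. Sikorav, On genericity for holomorphic curves in four-dimensional almost-complex manifolds, J. Geom. Anal. 7 (1997), 149--159.

\bibitem[KK]{KK} Y. Karshon and L. Kessler, Distinguishing symplectic blowups of the complex projective plane, J. Symplectic Geom. 15 (2017), 1089--1128.

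\bibitem[KM]{KM} J. K\k{e}dra and D. McDuff, Homotopy properties of Hamiltonian group actions, Geom. Topol. 9 (2005), 121--162.

\bibitem[LP]{LP} F. Lalonde and M. Pinsonnault, The topology of the space of symplectic balls in rational 4-manifolds, Duke Math. J. 122 (2004), 347--397.

\bibitem[LL]{LL} J. Li and T.-J. Li, Symplectic $(-2)$-spheres and the symplectomorphism group of small rational 4-manifolds, I, arXiv:1611.07436.

\bibitem[McC]{McC} J. McCleary, \emph{A User's Guide to Spectral Sequences}, 2nd ed., Cambridge Univ. Press, 2001.

\bibitem[M1]{M1} D. McDuff, From symplectic deformation to isotopy, in \emph{Topics in Symplectic 4-Manifolds}, Int. Press, 1998, 85--99.

\bibitem[M2]{M2} D. McDuff, Symplectomorphism groups and almost complex structures, in \emph{Essays on Geometry and Related Topics}, Monogr. Enseign. Math. 38, 2001, 527--556.

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, Amer. Math. Soc., 2004.

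\bibitem[MT]{MT} D. McDuff and S. Tolman, Polytopes with mass linear functions, I, Int. Math. Res. Not. (2010), 1506--1574.

\bibitem[Pi]{Pi} M. Pinsonnault, Symplectomorphism groups and embeddings of balls into rational ruled 4-manifolds, Compos. Math. 144 (2008), 787--810.

\bibitem[PP]{PP} A. Polishchuk and L. Positselski, \emph{Quadratic Algebras}, Amer. Math. Soc., 2005.

\end{thebibliography}

\end{document}
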